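\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\separator}{\begin{center}***\end{center}}

\title{Uniform retracts of Banach spaces\\ need not be Lipschitz retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a separable Banach space that is a uniform retract of its bidual but not a Lipschitz retract of it. The retraction can be given any modulus of continuity weaker than the Lipschitz one. The same space is a uniform, but not a Lipschitz, retract of a separable Banach space. Hence the assumption on the bidual cannot be removed from Lindenstrauss's theorem that turns uniform retractions into Lipschitz ones. As an application, being a Lipschitz retract of the bidual is not preserved by uniform homeomorphisms.
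\end{abstract}

\tableofcontents

\section{Introduction}

Many theorems on Banach spaces say that a nonlinear map of modest regularity can be traded for a much better one. For retractions onto closed subspaces there are four natural degrees of regularity: continuous, uniformly continuous, Lipschitz and linear. The first two are different, since a continuous retraction always exists by the Bartle--Graves theorem, while a uniform retract of a reflexive space must be complemented. The last two are also different, since $c_0$ is a Lipschitz retract of $\ell_\infty$ and is not complemented there. The systematic study of these notions began with Lindenstrauss's paper~\cite{L} of 1964. General accounts can be found in~\cite{BL} and~\cite{GLZ}.

\separator

The two middle degrees are harder to tell apart. Lindenstrauss~\cite{L} proved the following.
\begin{enumerate}
\item[(L)] If a closed subspace $X$ of a Banach space $F$ is a uniform retract of $F$, and $X$ is a Lipschitz retract of $X^{**}$, then $X$ is a Lipschitz retract of $F$.
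\end{enumerate}
He asked whether every Banach space is a Lipschitz retract of its bidual. Kalton~\cite{K11} found a nonseparable counterexample, and Su\'arez~\cite{Su} has recently found a separable one, which is an $\mathcal L_\infty$-space. Both arguments exclude even uniformly continuous retractions. They therefore leave open whether a subspace can be a uniform retract without being a Lipschitz retract. Sofi~\cite{So} draws attention to this question after his Theorem~2.9, and as far as we know it has not been answered, even for nonseparable spaces. For compact convex sets in place of subspaces, Medina~\cite{M} found H\"older retracts that are not Lipschitz retracts.

We answer the question with a separable example. Theorem~\ref{main} gives separable Banach spaces $X\subseteq A$ such that $X$ is a uniform retract of both $A$ and $X^{**}$, and a Lipschitz retract of neither. The gap is as small as possible: for this one space $X$, the retractions can be chosen with any modulus $\omega$ such that $\omega(t)/t\to\infty$ as $t\to0$, subject to the normalizations in Definition~\ref{gauge}. So $X$ is a counterexample to Lindenstrauss's problem that no obstruction to uniform continuity can detect.

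Several known ideas enter the proof. Uniformly continuous sections built from the approximation property, and $\ell_1$-sums of renormings that make such sections global, are due to Kalton~\cite{K04,K13}. So is the concentration of maps on interlacing graphs, known as property $Q$~\cite{K07}, which Su\'arez~\cite{Su} uses against retractions. Concentration applies equally to all uniformly continuous maps, so we cannot use it on the retraction itself. We apply it to derivatives of the retraction, averaged over a Hilbert cube in the manner of Godefroy and Kalton~\cite{GK}.

\subsection{Gauges and retractions}

All spaces are real, and $\N=\{1,2,\dots\}$. A \emph{retraction} onto $X$ is a map into $X$ that is the identity on $X$. We call $X$ a \emph{uniform retract} if the retraction can be chosen uniformly continuous on the whole space. We fix a free ultrafilter $\U$ on $\N$.

\begin{definition}\label{gauge}
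A \emph{gauge} is a nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ such that $\omega(t)/t$ is nonincreasing and at least $1$, and
\[
\omega(t)\to0,\qquad \omega(t)/t\to\infty\qquad\text{as }t\to0^+ .
\]
A map $f$ is \emph{$\omega$-continuous} if $\norm{f(x)-f(x')}\le C\,\omega(\norm{x-x'})$ for some constant $C$ and all $x,x'$.
\end{definition}

Examples are $t+t^\alpha$ with $0<\alpha<1$, and $t\log(e+1/t)$. Since $\omega(Lt)\le L\omega(t)$ for $L\ge1$, composing with Lipschitz maps preserves $\omega$-continuity.

Statement (L) follows from the next observation, also from~\cite{L}.

\begin{proposition}\label{scale}
If a closed subspace $X$ of $F$ is a uniform retract of $F$, then there is a Lipschitz map $F\to X^{**}$ that is the identity on $X$.
\end{proposition}

\begin{proof}
A uniformly continuous retraction $r$ satisfies $\norm{r(x)-r(x')}\le C(\norm{x-x'}+1)$ for some $C$. Send $x$ to the weak$^*$ limit of $r(nx)/n$ along $\U$.
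\end{proof}

\subsection{The spaces}

Let $H=\ell_2$, with its usual basis $(e_j)_{j\in\N}$. For $m\ge0$ let $P_m$ be the projection onto the first $m$ coordinates, so that $P_0=0$. Our example is the pullback of two operators onto $H$.

To define the first one, put
\[
Z=\Bigl(\sum_{m\ge0}P_mH\Bigr)_{\ell_1},\qquad Q\colon Z\to H,\quad Qz=\sum_m z_m .
\]
For $n\ge0$ let $Z_n$ be $Z$ with the equivalent norm $\norm z_n=\norm{Qz}+2^{-n}\norm z$, and put
\[
Y=\Bigl(\sum_{n\ge0}Z_n\Bigr)_{\ell_1},\qquad p\colon Y\to H,\quad py=\sum_n Qy_n .
\]
Then $\norm p\le1$. The Schur property passes to $\ell_1$-sums, so $Z$, every $Z_n$ and $Y$ have it.

To define the second one, let $E_d$ be the space of real functions on $\{-1,1\}^d$ with the supremum norm. Let $\eps_1,\dots,\eps_d\in E_d$ be the coordinate functions. Define
\[
q_d\colon E_d\to\ell_2^d,\qquad q_df=\Bigl(2^{-d}\sum_{\zeta\in\{-1,1\}^d} f(\zeta)\zeta_i\Bigr)_{i\le d}.
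\]
Then $\norm{q_d}\le1$ and $q_d\eps_i=e_i$. Khintchine's inequality in $L_1$ and the Hahn--Banach theorem give the following.
\begin{equation}\label{khin}
\text{Every $h\in\ell_2^d$ equals $q_df$ for some $f\in E_d$ with $\norm f\le2\norm h$.}
\end{equation}
Fix a sequence $(d(k))_{k\in\N}$ in which every positive integer occurs infinitely often. Grouping the basis into consecutive blocks, write $H=(\sum_k\ell_2^{d(k)})_{\ell_2}$. Let $V^\infty$ be the Banach space of sequences $v=(v_k)$, with $v_k\in E_{d(k)}$, for which
\[
\norm v=\max\Bigl\{\sup_k\norm{v_k},\ \Bigl(\sum_k\norm{q_{d(k)}v_k}^2\Bigr)^{1/2}\Bigr\}<\infty .
\]
Let $V$ be the closure in $V^\infty$ of the finitely supported sequences. Define $q\colon V\to H$ by $qv=(q_{d(k)}v_k)_k$. Then $\norm q\le1$, and $q$ is onto by~\eqref{khin}.

Finally, put
\[
A=V\oplus_1Y,\qquad X=\{(v,y)\in A: qv=py\}.
\]
Both spaces are separable.

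We shall also use the following enlargement of $Z_n$. Let $B_n$ be $H\oplus Z$ with the norm $\norm{(w,z)}=\norm w+2^{-n}\norm z$. We identify $Z_n$ isometrically with the subspace $\{(Qz,z):z\in Z\}$ of $B_n$. For $m\ge0$ the \emph{tail operator}
\[
R_m(w,z)=\bigl(w-P_mw,\ (0,\dots,0,z_{m+1},z_{m+2},\dots)\bigr)
\]
is a contraction on $B_n$.

\section{Main result}

We first construct the retractions that do exist. The basic tool is a random choice of a level beyond which a vector is small. The law of this level must be Lipschitz for the total variation distance. It is obtained by cutting one unit of mass from the end of a sequence, a device familiar from retractions of the ball of $\ell_1$ onto its sphere (see~\cite{AC}).

\begin{lemma}\label{cut}
Let $C_0=240$. For each $n$ there is a map $\mu$ from $B_n$ to the probability vectors $(\mu_m)_{m\ge0}$ with the following properties.
\begin{enumerate}
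\item[(a)] If $\mu_m(x)>0$, then $\norm{R_mx}\le2$.
\item[(b)] If $\rho>0$, $t\le\rho/2$, $\norm{x-x'}\le t$ and $|\rho-\rho'|\le t$, then
\[
\norm{\mu(x/\rho)-\mu(x'/\rho')}_1\le C_0\,t/\rho .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonnegative sequence $\alpha\in\ell_1$ put $\beta_m=\sum_{j>m}\alpha_j$. For $s\ge0$ define a probability vector $\nu^s(\alpha)$ by $\nu^s_m=0$ for $m<s$ and
\[
\nu^s_s=1-\min(\beta_s,1),\qquad \nu^s_m=\min(\beta_{m-1},1)-\min(\beta_m,1)\quad(m>s).
\]
It depends only on $(\alpha_j)_{j>s}$, and it equals $\nu^0(\alpha)$ if $\beta_m\ge1$ for all $m<s$.

Increase a single $\alpha_j$, with $j>s$, by $\eta$. Then $\nu^s_j$ increases by at most $\eta$. The later entries are unchanged. The earlier entries do not increase, because $\min(\cdot,1)$ is concave and nondecreasing. As the total mass stays $1$, the vector $\nu^s$ moves by at most $2\eta$ in $\ell_1$. Changing the coordinates one at a time and using Fatou's lemma, we get
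\begin{equation}\label{nu}
\norm{\nu^s(\alpha)-\nu^s(\alpha')}_1\le2\sum_{j>s}|\alpha_j-\alpha'_j| .
\end{equation}

For $x=(w,z)$ let $\alpha_j(x)=\ip w{e_j}^2+2^{-n}\norm{z_j}$ and $\mu(x)=\nu^0(\alpha(x))$. If $\mu_m(x)>0$ then $\beta_m<1$, and $\beta_m<1$ implies $\norm{R_mx}\le2$. This proves (a).

For (b), note that $\rho/2\le\rho'\le3\rho/2$. Let $s$ be the least index such that $\beta_s<1$ for at least one of $x/\rho$ and $x'/\rho'$. Then $\norm{R_sx}\le2\rho$ or $\norm{R_sx'}\le3\rho$, so both norms are at most $4\rho$. Put $u=R_sx/\rho$ and $u'=R_sx'/\rho'$. Then $\norm u\le4$, $\norm{u'}\le8$, and
\[
\norm{u-u'}\le t/\rho'+4\rho\,|1/\rho-1/\rho'|\le10\,t/\rho .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{j>s}|\alpha_j(x/\rho)-\alpha_j(x'/\rho')|\le12\norm{u-u'} .
\]
By the choice of $s$, both $\mu(x/\rho)$ and $\mu(x'/\rho')$ are given by $\nu^s$. Now apply~\eqref{nu}.
\end{proof}

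The first use of this lemma is an approximate right inverse of $p$.

\begin{lemma}\label{approx}
There is a Lipschitz map $U\colon H\to Y$ with $U(0)=0$ and $\norm{w-pU(w)}\le2$ for all $w\in H$.
\end{lemma}

\begin{proof}
Write $\mu(w)$ for $\mu((w,0))$, computed in $B_0$. Put
\[
u(w)=(\mu_m(w)P_mw)_{m\ge0}\in Z,\qquad g(w)=Qu(w)=\sum_m\mu_m(w)P_mw .
\]
Then $\norm{w-g(w)}\le2$ and $\norm{u(w)}_n\le2\norm w$ for every $n$.

Let $t=\norm{w-w'}\le1/2$. We have
\[
g(w)-g(w')=\sum_m\mu_m(w')P_m(w-w')+\sum_m\bigl(\mu_m(w)-\mu_m(w')\bigr)(P_mw-w).
\]
Moreover $\norm{P_mw-w}\le3$ whenever $\mu_m(w)>0$ or $\mu_m(w')>0$. Hence $\norm{g(w)-g(w')}\le(1+3C_0)t$. Similarly, $\norm{u(w)-u(w')}\le(1+C_0\norm w)t$ in $Z$. It follows that
\begin{equation}\label{shell}
\norm{u(w)-u(w')}_n\le(2+7C_0)\,t\qquad\text{if }\norm w\le2^{n+2}.
\end{equation}

Let $(\lambda_n)_{n\ge0}$ be the partition of unity on $[0,\infty)$ such that $\lambda_0=1$ on $[0,1]$, $\lambda_n(2^n)=1$, and each $\lambda_n$ is affine between consecutive powers of $2$. Then $\lambda_n$ is $2^{1-n}$-Lipschitz and vanishes on $[2^{n+1},\infty)$. Define
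\[
U(w)=\bigl(\lambda_n(\norm w)\,u(w)\bigr)_{n\ge0}.
\]
Clearly $U(0)=0$ and $pU=g$. At most four coordinates of $U(w)-U(w')$ are nonzero. If the $n$th is one of them, then $\norm w,\norm{w'}\le2^{n+2}$. By~\eqref{shell}, its norm in $Z_n$ is then at most
\[
2^{1-n}t\cdot2^{n+3}+(2+7C_0)t=(18+7C_0)t .
\]
So $U$ is Lipschitz for distances at most $1/2$. Subdividing segments shows that it is Lipschitz on $H$.
\end{proof}

Iterating at rapidly decreasing scales, we obtain exact right inverses.

\begin{proposition}\label{section}
For every gauge $\omega$ there is an $\omega$-continuous map $\psi\colon H\to Y$ with $\psi(0)=0$ and $p\psi(w)=w$ for all $w\in H$.
\end{proposition}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant of $U$, and put $D=1+L$. Choose $\rho_k>0$, for $k\in\N$, so that $\rho_{k+1}\le\rho_k/2$ and $\omega(\rho_k)/\rho_k\ge D^{k+1}$. Given $w\in H$, put $w_0=w$ and
\[
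y_k=\rho_kU(w_{k-1}/\rho_k),\qquad w_k=w_{k-1}-py_k\qquad(k\ge1).
\]
Then $\norm{w_k}\le2\rho_k$ and $\norm{y_{k+1}}\le2L\rho_k$ for $k\ge1$. By induction, $w_k$ and $y_k$ are $D^k$-Lipschitz functions of $w$. The map $\psi(w)=\sum_ky_k$ satisfies $\psi(0)=0$ and $p\psi(w)=w$.

Let $t=\norm{w-w'}>0$, and let $k$ be the least index with $\rho_k<t$. Then
\[
\norm{\psi(w)-\psi(w')}\le\sum_{i\le k}D^it+\sum_{i\ge k}4L\rho_i\le(2D^k+8L)\,t .
\]
If $k=1$, this is at most $(2D+8L)\omega(t)$. If $k>1$, then $t\le\rho_{k-1}$, so $D^kt\le\omega(t)$ and the same bound holds.
\end{proof}

To pass from $A$ to the bidual we need a Lipschitz retraction of $A^{**}$ onto $A$. We shall apply the following criterion twice.

\begin{lemma}\label{criterion}
Let $B$ be a Banach space. Let $\delta\colon B\to[0,\infty)$ be a $1$-Lipschitz function whose zero set is a subspace $F$. Suppose that each $x\in B\setminus F$ is assigned an operator $T_x\colon B\to F$, and that for some constant $C$:
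\begin{enumerate}
\item[(i)] $\norm{T_x}\le C$;
\item[(ii)] $\norm{x-T_xx}\le C\delta(x)$;
\item[(iii)] $\norm{T_xx-T_{x'}x}\le C\norm{x-x'}$ whenever $\norm{x-x'}\le\delta(x)/2$.
\end{enumerate}
Put $r(x)=T_xx$ for $x\notin F$, and $r(x)=x$ for $x\in F$. Then $r$ is a $(1+5C)$-Lipschitz retraction onto $F$.
\end{lemma}

\begin{proof}
Let $t=\norm{x-x'}>0$. If $t\le\delta(x)/2$, then $x,x'\notin F$, and (i) and (iii) give $\norm{r(x)-r(x')}\le2Ct$. Otherwise $\delta(x)<2t$ and $\delta(x')<3t$, and (ii) gives $\norm{r(x)-r(x')}\le t+5Ct$.
\end{proof}

\begin{proposition}\label{ambient}
Each of the spaces $V$, $Y$ and $A$ is a Lipschitz retract of its bidual.
\end{proposition}

\begin{proof}
It suffices to treat $V$ and $Y$.

For $V$ this is a case of Kalton's theorem on unconditional finite-dimensional decompositions~\cite{K11}; we give the short argument. The second adjoints of the coordinate maps $V\to E_{d(k)}$ define a contraction $V^{**}\to V^\infty$ that is the identity on $V$. So we need only retract $V^\infty$ onto $V$. Let $N_k(v)$ be the norm of $(0,\dots,0,v_k,v_{k+1},\dots)$. These numbers decrease to a limit $\delta(v)$. The function $\delta$ is $1$-Lipschitz and its zero set is $V$. For $v\notin V$ let $T_v$ be coordinatewise multiplication by the finitely supported sequence
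\[
\gamma_k(v)=\min\bigl\{1,\ \max\{0,\ N_k(v)/\delta(v)-2\}\bigr\}.
\]
Then $\norm{T_v}\le1$. Also $\norm{v-T_vv}\le3\delta(v)$, since $\gamma_k(v)=1$ unless $N_k(v)<3\delta(v)$. Let $t=\norm{v-v'}\le\delta(v)/2$. If $\gamma_k(v)\ne\gamma_k(v')$, then $N_k(v)\le5\delta(v)$, and therefore
\[
|\gamma_k(v)-\gamma_k(v')|\le \frac t{\delta(v')}+5\delta(v)\Bigl|\frac1{\delta(v)}-\frac1{\delta(v')}\Bigr|\le\frac{12t}{\delta(v)} .
\]
Hence $\norm{T_vv-T_{v'}v}\le60t$, and Lemma~\ref{criterion} applies.

We turn to $Y$. The space $B=(\sum_nB_n)_{\ell_1}$ contains $Y$ and is a dual space, so it is complemented in its bidual. Thus there is an operator $Y^{**}\to B$ that is the identity on $Y$. It remains to find retractions of $B_n$ onto $Z_n$ with Lipschitz constants independent of $n$. These fix $0$, so together they give a Lipschitz retraction of $B$ onto $Y$.

For $x=(w,z)\in B_n$ put $\delta(x)=2^{-n}\norm{w-Qz}$. This function is $1$-Lipschitz and its zero set is $Z_n$. Define $S_m\colon B_n\to Z_n$ by
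\[
S_m(w,z)=\Bigl(P_mw,\ \bigl(z_0,\dots,z_{m-1},\ P_mw-\textstyle\sum_{j<m}z_j,\ 0,0,\dots\bigr)\Bigr).
\]
Then $\norm{S_m}\le2$. The $m$th entry of the $Z$-component of $x-S_mx$ is
\[
\sum_{j\le m}z_j-P_mw=P_m(Qz-w)-P_m\sum_{j>m}z_j .
\]
Consequently
\begin{equation}\label{Sm}
\norm{x-S_mx}\le2\norm{R_mx}+\delta(x).
\end{equation}
For $x\notin Z_n$ let $T_x=\sum_m\mu_m(x/\delta(x))\,S_m$. Then $\norm{T_x}\le2$, and $\norm{x-T_xx}\le5\delta(x)$ by Lemma~\ref{cut}(a) and~\eqref{Sm}. Let $t=\norm{x-x'}\le\delta(x)/2$. We have
\[
T_xx-T_{x'}x=\sum_m\bigl(\mu_m(x/\delta(x))-\mu_m(x'/\delta(x'))\bigr)(S_mx-x).
\]
For each $m$ that contributes, $\norm{R_mx}\le4\delta(x)$, so $\norm{S_mx-x}\le9\delta(x)$. By Lemma~\ref{cut}(b) the sum has norm at most $9C_0t$. Lemma~\ref{criterion} applies again.
\end{proof}

We now prepare the negative part. Let $M$ be the set of nonincreasing, finitely supported sequences $a\colon\N\to[0,1]$, with the supremum metric. The next lemma expresses property $Q$ of $\ell_1$~\cite{K07} as convergence along a single ultrafilter.

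\begin{lemma}\label{ultra}
There is an ultrafilter $\W$ on $M$ with the following properties.
\begin{enumerate}
\item[(a)] For every $n\in\N$, the set $\{a\in M:a(n)=1\}$ belongs to $\W$.
\item[(b)] Every Lipschitz map $M\to Y$ converges in norm along $\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bar n=(n_1<\dots<n_s)$ put $a[\bar n]=\frac1s\sum_{i\le s}1_{[1,n_i]}\in M$. Let $\U_s$ be the ultrafilter on $M$ determined by
\[
\lim_{\U_s}\phi=\lim_{n_1,\U}\cdots\lim_{n_s,\U}\phi(a[\bar n])
\]
for bounded real functions $\phi$. Define $\W$ by $\lim_\W\phi=\lim_{s,\U}\lim_{\U_s}\phi$. Since $a[\bar n](n)=1$ when $n_1\ge n$, property (a) holds.

We first prove (b) for a $1$-Lipschitz map $f\colon M\to\ell_1=c_0^*$. Such a map is bounded. Fix $s$. For $0\le i\le s$ let $f_i(n_1,\dots,n_i)$ be the iterated weak$^*$ limit of $f(a[\bar n])$ in the last $s-i$ variables. Put $x_s=f_0$ and $h_i=f_i-f_{i-1}$. Then
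\[
f(a[\bar n])=x_s+\sum_{i\le s}h_i(n_1,\dots,n_i),
\]
and $h_i$ is weak$^*$ null along $\U$ in its last variable. Let $c_i$ be the iterated limit of $\norm{h_i}$.

If $n_1<m_1<\dots<n_s<m_s$, then $\norm{a[\bar n]-a[\bar m]}\le1/s$. Hence
\[
\Bigl\|\sum_ih_i(n_1,\dots,n_i)-\sum_ih_i(m_1,\dots,m_i)\Bigr\|\le1/s .
\]
In $\ell_1$ we have $\lim_\U\norm{x+y_n}=\norm x+\lim_\U\norm{y_n}$ whenever $(y_n)$ is bounded and weak$^*$ null along $\U$. Take limits in $m_s,n_s,\dots,m_1,n_1$, in this order. Each limit splits off one term, and we obtain $2\sum_ic_i\le1/s$. In particular,
\begin{equation}\label{conc}
\lim_{\U_s}\norm{f-x_s}\le1/s .
\end{equation}
For a tuple $\bar n$ of length $st$, the distance from $a[\bar n]$ to $a[n_t,n_{2t},\dots,n_{st}]$ is at most $1/s$. Weak$^*$ lower semicontinuity of the norm gives $\norm{x_{st}-x_s}\le1/s$, and so $\norm{x_s-x_t}\le1/s+1/t$. Thus $(x_s)$ converges to some $x\in\ell_1$. By~\eqref{conc}, $\lim_\W\norm{f-x}=0$.

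Now let $F=(\sum_nF_n)_{\ell_1}$, and suppose that Lipschitz maps from $M$ to each $F_n$ converge along $\W$. If $f=(f_n)\colon M\to F$ is Lipschitz, then so is the map $a\mapsto(\norm{f_n(a)})_n\in\ell_1$. This map converges along $\W$, so
\[
\lim_{N\to\infty}\ \lim_\W\ \sum_{n>N}\norm{f_n}=0 .
\]
Each $f_n$ converges as well, and therefore $f$ converges. Applying this with finite-dimensional $F_n$ gives the conclusion for $Z$, and hence for each $Z_n$. Applying it once more gives (b).
\end{proof}

We come to the central step. A retraction cannot do much inside $V$, because $q_d$ has no right inverse of small norm when $d$ is large. It must therefore lift the directions of $H$ to $Y$, and the ultrafilter $\W$ assembles these liftings into one operator.

\begin{lemma}\label{nolip}
There is no Lipschitz retraction of $A$ onto $X$.
\end{lemma}

\begin{proof}
Suppose that $r$ is such a retraction. For $v\in V$ write
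\[
r(v,0)=(v-\sigma(v),\ \tau(v)).
\]
The maps $\sigma\colon V\to V$ and $\tau\colon V\to Y$ are $K$-Lipschitz for some $K\ge1$. Both vanish on $\ker q$, and
\begin{equation}\label{split}
q\sigma(v)+p\tau(v)=qv\qquad(v\in V).
\end{equation}

\emph{Choice of parameters.}
Fix $d$ with $(2K+1)\sqrt d\le d/2$. Let $\chi_1,\dots,\chi_l$ be the Walsh functions on $\{-1,1\}^d$ other than $\eps_1,\dots,\eps_d$. They form a basis of $\ker q_d$, and the coefficients of any $f\in\ker q_d$ in this basis are at most $\norm f$ in absolute value. Fix a smooth probability density $\varphi$ supported in $[-1,1]$, and put $\kappa=\int|\varphi'|$. Choose $\theta>0$ so that
\begin{equation}\label{theta}
l\,\kappa K\theta d\,(\sqrt d+2)\le1 .
\end{equation}
Let $k_1<k_2<\cdots$ be the indices $k$ with $d(k)=d$. Let $\iota_n\colon E_d\to V$ be the isometric embedding onto the coordinate $k_n$, and let $\pi_n\colon V\to E_d$ be the corresponding coordinate map. The vectors $e_{n,i}=q\iota_n\eps_i$ are orthonormal in $H$. For every finitely supported family of scalars $(h_{n,i})$,
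\begin{equation}\label{upper}
\Bigl\|\sum_{n,i}h_{n,i}\,\iota_n\eps_i\Bigr\|\le\sqrt d\,\Bigl(\sum_{n,i}h_{n,i}^2\Bigr)^{1/2}.
\end{equation}

\emph{Averaged derivatives.}
Let $\xi_{n,j}$ and $\eta_{n,i}$ be independent random variables with density $\varphi$. For $a\in M$ define a random vector of $V$ by
\[
v_a=\sum_na(n)\sum_{j\le l}\xi_{n,j}\,\iota_n\chi_j\ +\ \theta\sum_n2^{-n}\sum_{i\le d}\eta_{n,i}\,\iota_n\eps_i .
\]
The first sum is finite and lies in $\ker q$, where the norm of $V$ is the supremum norm. The second term does not depend on $a$ and has norm at most $\theta d$. Hence, for all values of the random variables in $[-1,1]$,
\begin{equation}\label{va}
\norm{\sigma(v_a)}\le K\theta d,\qquad \norm{v_a-v_b}\le l\norm{a-b}.
\end{equation}
Put $\sigma_a(v)=\E\,\sigma(v_a+v)$ and $\tau_a(v)=\E\,\tau(v_a+v)$. These maps are $K$-Lipschitz.

Let $G_a$ be the linear span of all the vectors $\iota_n\eps_i$ and of those $\iota_n\chi_j$ for which $a(n)>0$. On the span of finitely many of these vectors, Fubini's theorem shows that $\sigma_a$ and $\tau_a$ are convolutions of Lipschitz maps with a smooth compactly supported density. So they are smooth there. Their derivatives at $0$ define linear maps
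\[
T_a\colon G_a\to V,\qquad \Lambda_a\colon G_a\to Y
\]
of norm at most $K$. By~\eqref{split},
\begin{equation}\label{linsplit}
qT_a+p\Lambda_a=q\qquad\text{on }G_a .
\end{equation}

Let $u$ be one of the vectors spanning $G_a$, and let $c\xi$ be its coefficient in $v_a$, where $c>0$ and $\xi$ is one of our random variables. Differentiating the density gives
\[
T_au=-\frac1c\int\varphi'(x)\,\E\bigl[\sigma(v_a)\mid\xi=x\bigr]\,dx ,
\]
where the expectation is taken over the other variables. The same formula holds for $\Lambda_a$, with $\tau$ in place of $\sigma$. From~\eqref{va} we obtain
\begin{align}
\norm{T_a\iota_n\chi_j}&\le\kappa K\theta d&&\text{if }a(n)=1,\label{small}\\
\norm{\Lambda_a\iota_n\eps_i-\Lambda_b\iota_n\eps_i}&\le\frac{2^n\kappa Kl}{\theta}\,\norm{a-b}&&\text{for all }a,b\in M.\label{lipa}
\end{align}

\emph{A trace estimate.}
Suppose that $a(n)=1$, and let $T=\pi_nT_a\iota_n\colon E_d\to E_d$. Then $\norm T\le K$. By~\eqref{small} and~\eqref{theta}, the restriction of $T$ to $\ker q_d$ has norm at most $1/(\sqrt d+2)$. Given $h\in\ell_2^d$, choose $f$ as in~\eqref{khin}. Then $\sum_ih_i\eps_i-f$ lies in $\ker q_d$ and has norm at most $(\sqrt d+2)\norm h$. Therefore
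\[
\Bigl\|T\sum_ih_i\eps_i\Bigr\|\le(2K+1)\norm h .
\]
Apply this with $h=\zeta\in\{-1,1\}^d$, which has norm $\sqrt d$. We get
\[
\sum_{i\le d}\ip{qT_a\iota_n\eps_i}{e_{n,i}}
=2^{-d}\sum_\zeta\Bigl(T\sum_i\zeta_i\eps_i\Bigr)(\zeta)
\le(2K+1)\sqrt d\le\frac d2 .
\]
By~\eqref{linsplit},
\begin{equation}\label{trace}
\sum_{i\le d}\ip{p\Lambda_a\iota_n\eps_i}{e_{n,i}}\ge\frac d2\qquad\text{whenever }a(n)=1 .
\end{equation}

\emph{Passing to the limit.}
By~\eqref{lipa} and Lemma~\ref{ultra}(b), the norm limits
\[
y_{n,i}=\lim_{a,\W}\Lambda_a\iota_n\eps_i
\]
exist in $Y$. Since $\norm{\Lambda_a}\le K$, inequality~\eqref{upper} shows that $e_{n,i}\mapsto y_{n,i}$ extends to a bounded operator on the closed span of the $e_{n,i}$. So $y_{n,i}\to0$ weakly as $n\to\infty$, for each $i$. By the Schur property of $Y$, also $\norm{y_{n,i}}\to0$. On the other hand, Lemma~\ref{ultra}(a) and~\eqref{trace} give
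\[
\sum_{i\le d}\ip{py_{n,i}}{e_{n,i}}\ge\frac d2\qquad\text{for every }n .
\]
This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
The separable Banach spaces $X\subseteq A$ have the following properties.
\begin{enumerate}
\item[(a)] For every gauge $\omega$ there are $\omega$-continuous retractions of $A$ onto $X$ and of $X^{**}$ onto $X$. In particular, $X$ is a uniform retract of $A$ and of $X^{**}$.
\item[(b)] $X$ is not a Lipschitz retract of $A$, and not a Lipschitz retract of $X^{**}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\psi$ from Proposition~\ref{section} and put
\begin{equation}\label{retr}
r_\omega(v,y)=\bigl(v,\ y+\psi(qv-py)\bigr).
\end{equation}
This is an $\omega$-continuous retraction of $A$ onto $X$. To obtain one from $X^{**}$, embed $X^{**}$ canonically in $A^{**}$, apply the Lipschitz retraction onto $A$ from Proposition~\ref{ambient}, and then apply $r_\omega$.

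(b) The first assertion is Lemma~\ref{nolip}. By (a) and Proposition~\ref{scale}, there is a Lipschitz map $A\to X^{**}$ that is the identity on $X$. Composing it with a Lipschitz retraction of $X^{**}$ onto $X$ would contradict Lemma~\ref{nolip}.
\end{proof}

\subsection{Remarks on the proof}

It may help to see why Lemma~\ref{nolip} does not conflict with part (a) of the theorem. The vectors $v_a$ must stay close to $\ker q$ while being spread in infinitely many directions of $H$. The widths $\theta2^{-n}$ of these spreads therefore tend to zero. The Lipschitz condition bounds the operators $\Lambda_a$ on all these directions at once. A retraction with modulus $\omega$ gives, in the $n$th direction, only a bound of the order of $\omega(\theta2^{-n})/(\theta2^{-n})$, and this tends to infinity.

The constants in Theorem~\ref{main}(a) do not depend on the gauge, since the constant $2D+8L$ in the proof of Proposition~\ref{section} does not.

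\section{Applications}

We record three consequences of the construction.

\subsection{Uniform homeomorphisms}

\begin{corollary}
There are two separable Banach spaces, exactly one of which is a Lipschitz retract of its bidual, with the following property. For every gauge $\omega$ there is a bijection between them that is $\omega$-continuous and has an $\omega$-continuous inverse.
\end{corollary}

\begin{proof}
The spaces are $A$ and $X\oplus H$. The first is a Lipschitz retract of its bidual by Proposition~\ref{ambient}. The second is not, because this property passes to complemented subspaces and $X$ fails it. With $r_\omega$ as in~\eqref{retr}, the map
\[
(v,y)\mapsto\bigl(r_\omega(v,y),\ qv-py\bigr)
\]
is a bijection of $A$ onto $X\oplus H$, with inverse $(x,h)\mapsto x-(0,\psi(h))$. Both maps are $\omega$-continuous.
\end{proof}

\subsection{Twisted sums}

The space $X$ is assembled from two spaces for which Lindenstrauss's problem has a positive answer.

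\begin{corollary}
There is a subspace $F\subseteq X$ such that $F$ and $X/F$ are Lipschitz retracts of their biduals, although $X$ is not.
\end{corollary}

\begin{proof}
Let $F=\ker q\oplus\{0\}$. As $q$ is onto, $X/F$ is isomorphic to $Y$, and Proposition~\ref{ambient} applies to it. The space $F$ is the $c_0$-sum of the finite-dimensional spaces $\ker q_{d(k)}$. Its bidual is their $\ell_\infty$-sum, which is a subspace of $V^\infty$. The retraction of $V^\infty$ onto $V$ constructed in Proposition~\ref{ambient} maps this subspace onto $F$.
\end{proof}

\subsection{Local complementation}

We can also say exactly which Banach spaces retract uniformly onto $X$. A subspace $X\subseteq F$ is \emph{locally complemented} in $F$ if there is a bounded operator $F\to X^{**}$ that is the identity on $X$. We use Lindenstrauss's linearization theorem (\cite{L}; see \cite[Chapter~7]{BL}): if $f\colon F\to G$ is a Lipschitz map between Banach spaces and $f$ is linear on a closed subspace, then some bounded operator $F\to G^{**}$ agrees with $f$ on that subspace.

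\begin{corollary}
For a Banach space $F$ containing the space $X$ of Theorem~\ref{main}, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X$ is locally complemented in $F$.
\item[(b)] For every gauge $\omega$ there is an $\omega$-continuous retraction of $F$ onto $X$.
\item[(c)] $X$ is a uniform retract of $F$.
\end{enumerate}
These conditions do not imply that $X$ is a Lipschitz retract of $F$.
\end{corollary}

\begin{proof}
(a)$\implies$(b) Compose the operator $F\to X^{**}$ with a retraction from Theorem~\ref{main}(a).

(b)$\implies$(c) Every $\omega$-continuous map is uniformly continuous.

(c)$\implies$(a) Linearize the map given by Proposition~\ref{scale}, and compose with the canonical projection of $X^{****}$ onto $X^{**}$.

For the last assertion take $F=A$.
\end{proof}

\separator

One related question is not settled here. Suppose that a Banach space is a uniform retract of \emph{every} Banach space containing it. We do not know whether it must be a Lipschitz retract of every such space.

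\end{document}
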